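\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Dry Martinis for the UAMO without reducibility]
{Dry Martinis for the unitary almost Mathieu operator without reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof that the unitary almost Mathieu operator has all
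its gaps open, for every irrational frequency and all couplings in $(0,1)$.
It needs neither reducibility nor localization.
\end{abstract}

\maketitle

\section{Introduction}

The Ten Martini Problem of Kac and Simon \cite{Simon} concerns the almost
Mathieu operator (AMO)
\[
 (H\psi)_n=\psi_{n+1}+\psi_{n-1}+2\lambda\cos2\pi(\theta+n\Phi)\,\psi_n,
 \qquad \lambda>0,\quad \Phi\notin\mathbb Q .
\]
It asks for a proof that the spectrum is a Cantor set, which Avila and
Jitomirskaya supplied in \cite{AJ09}. The dry version demands an open gap for
each label that gap labeling allows. After work on special frequencies and
couplings \cite{CEY,Puig,AJ10}, Avila, You and Zhou \cite{AYZ} settled it for
$\lambda\ne1$ by means of almost reducibility and Aubry duality.

Borgnia and Faust \cite{BF} recently reached $\lambda=1$ by another method,
related to an earlier approach of Riedel \cite{Riedel}. The \emph{height} of a
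gap is the maximum over the gap of the logarithmic potential of the density of
states. They show that heights do not decrease with the coupling. Gaps that
are open at small coupling \cite{HKS} therefore stay open, because the
potential on the spectrum is known from Bourgain and Jitomirskaya \cite{BJ}.
Cavicchioli \cite{Cav} has carried this method over to the extended Harper's
model.

The unitary almost Mathieu operator (UAMO) is a quasiperiodic quantum walk with
two coupling constants, due to Cedzich, Fillman and Ong \cite{CFO}. Cedzich and
Li \cite{CL} proved that its gaps are open when the frequency is Diophantine
and the couplings differ. Their proof combines Avila's global theory
\cite{Avila} and almost reducibility theorem \cite{ARC}, Eliasson's
reducibility theorem \cite{Eliasson}, and Anderson localization. Borgnia, Faust
and Li \cite{BFL} then determined the open gaps for all irrational frequencies
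and all positive couplings. They obtain the non-critical case from the
quantitative almost reducibility of \cite{AYZ}, and continue those gaps to the
critical line by monotonicity of the heights.

Both proofs of the theorem of Cedzich and Li thus rest on almost reducibility.
The proof below does not. We follow the scheme of \cite{BF} for a Jacobi matrix
attached to the UAMO, and we prove each of its three ingredients by a short
direct argument. This includes the value of the potential on the spectrum, for
which a Cauchy estimate takes the place of \cite{BJ} and \cite{Avila}. We quote
only basic facts about the rotation algebra, the Thouless formula, the uniform
subadditive ergodic theorem, and standard properties of uniform hyperbolicity.

\section{The model and results}

Fix an irrational $\Phi$, and write $e(x)=e^{2\pi ix}$ and
$\lambda'=\sqrt{1-\lambda^2}$. On $\ell^2(\bbZ)$ let $U\delta_n=\delta_{n+1}$
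and $V\delta_n=e(\theta+n\Phi)\delta_n$. The UAMO with couplings
$\lambda_1,\lambda_2\in[0,1]$ is the unitary $W=SQ$ on
$\ell^2(\bbZ)\otimes\bbC^2$, where
\[
 S=\begin{bmatrix}\lambda_1U&-\lambda_1'\\ \lambda_1'&\lambda_1U^*\end{bmatrix},
 \qquad
 Q=\begin{bmatrix}\lambda_2\Re V+i\lambda_2'&-\lambda_2\Im V\\
 \lambda_2\Im V&\lambda_2\Re V-i\lambda_2'\end{bmatrix}.
\]

Any two unitaries with $VU=e(\Phi)UV$ generate a copy of the same
$C^*$-algebra $\calA$. It has a faithful tracial state $\tau$ with
$\tau(U^mV^n)=0$ for $(m,n)\ne(0,0)$; see \cite[Chapter VI]{Davidson}. We also
write $\tau$ for the induced trace on $M_2(\calA)$, normalized by $\tau(1)=1$.
The \emph{density of states} of a normal element $X$ is the measure $\nu_X$
given by $\int f\,d\nu_X=\tau(f(X))$. Its support is the spectrum $\sigma(X)$.
In particular, $\nu_W$ and $\sigma(W)$ do not depend on $\theta$.

If $e^{i\zeta}\notin\sigma(W)$ and $0\le\zeta<2\pi$, the \emph{label} of the
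gap containing $e^{i\zeta}$ is
\[
 \ell=\nu_W\{e^{i\xi}:0\le\xi\le\zeta\}\pmod 1 .
\]
This is the rotation number used in \cite{CL}. The labels \emph{allowed} by the
Gap Labeling Theorem are the $\ell\in[0,1)$ such that
\begin{equation}\label{eq:label}
 2\ell\equiv k\Phi\pmod1\qquad\text{for some }k\in\bbZ .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\Phi$ be irrational and $\lambda_1,\lambda_2\in(0,1)$. Then every allowed
label is the label of an open gap of $W$. If one coupling equals $1$ and the
other lies in $(0,1)$, the same holds for the allowed labels with $k$ odd.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item The main theorem of \cite{CL} is the case of Diophantine $\Phi$ and
$\lambda_1\ne\lambda_2$. The more general statement above is contained in
\cite[Theorem 1.2]{BFL}. Our contribution is the proof.
\item The statement in \cite{CL} has to be read with
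$\lambda_1,\lambda_2\in(0,1)$, since it is false when a coupling is $0$ or $1$;
see Remark \ref{rem:boundary}. When a coupling is $1$, every gap with even $k$
is in fact closed \cite{BFL}.
\end{enumerate}
\end{remark}

To state the three ingredients, we parametrize the couplings by
\[
 \lambda_1=\frac{2s}{1+s^2},\qquad \lambda_2=\frac{2t}{1+t^2},
 \qquad s,t\in[0,1],
\]
and put $u=-iU^*$ and $v=iV^*$, so that $vu=e(\Phi)uv$. Lemma \ref{lem:reduce}
will replace $W$ by the self-adjoint element
\begin{equation}\label{eq:D}
 D_t=\begin{bmatrix}0&Y_t\\Y_t^*&0\end{bmatrix}=D_0+tD',
 \qquad Y_t=1+suv+t(su-v).
\end{equation}
Regarding $s\in(0,1]$ as fixed, we define for real $E$
\[
 N(t,E)=\nu_{D_t}\bigl([E,\infty)\bigr),\qquad
 F(t,E)=\int\log|E'-E|\,d\nu_{D_t}(E').
\]

\begin{prop}[Small coupling]\label{prop:seed}
Let $\ell$ satisfy \eqref{eq:label} with $k\ne0$, and suppose that $s<1$ or
that $k$ is odd. For all small $t>0$ there is an $E\notin\sigma(D_t)$ with
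$N(t,E)=\ell$.
\end{prop}

\begin{prop}[Monotonicity]\label{prop:mono}
If $t>0$, $E\notin\sigma(D_t)$ and $\partial_EF(t,E)=0$, then
$\partial_tF(t,E)\ge0$.
\end{prop}

\begin{prop}[The potential on the spectrum]\label{prop:floor}
Let $0<t\le s$ and $t<1$. Then $F(t,E)\ge\frac12\log s$ for all real $E$, with
equality if and only if $E\in\sigma(D_t)$.
\end{prop}

\begin{remark}
Proposition \ref{prop:seed} is the analogue of a result of \cite{HKS} for the
AMO. A two-site Schur complement serves the same purpose in \cite{Cav}.
Monotonicity of heights for the UAMO is due to \cite{BFL}. We prove it by the
commutator argument of \cite{BF}, with quadrants as in \cite{Cav}.
Proposition \ref{prop:floor} is a form of the Lyapunov exponent formula
\cite[Theorem 2.9]{CFO}.
\end{remark}

\section{Preliminaries}

\subsection{The UAMO as a Jacobi matrix}\label{sec:jacobi}

For a phase $x$, represent $\calA$ by $u\delta_n=\delta_{n+1}$ and
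$v\delta_n=e(x+n\Phi)\delta_n$. Place the two components of
$\delta_n\otimes\bbC^2$ at the sites $2n$ and $2n+1$ of a chain. Since
$Y_t=(1-tv)+su(t+v)$, this turns $D_t$ into a Jacobi matrix with zero diagonal.
A diagonal unitary replaces the entry joining $j$ and $j+1$ by its modulus
$a_j$, where
\begin{equation}\label{eq:hop}
 a_{2n}=|1-te(x+n\Phi)|,\qquad a_{2n+1}=s\,|1+te(x+n\Phi)|.
\end{equation}
We call this the \emph{real gauge}. The same moduli arise if $Y_t$ is replaced
by
\begin{equation}\label{eq:T}
 T=(1-tv)+su(1+tv)=(1+su)-t(1-su)v .
\end{equation}
Hence $D_t$ and
$\left[\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right]$ have the same
density of states. This measure is even, and $\nu_{D_t^2}=\nu_{T^*T}$. Such
changes of gauge are also used in \cite{Cav}.

The next lemma rests on the classical geometry of two projections
\cite{Halmos}. Part (a) is a version of the Delsarte--Genin map \cite{DG}, and
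part (b) is the Aubry duality of \cite{CFO}.

\begin{lemma}\label{lem:reduce}
Let $\kappa=\sqrt{2(1+s^2)(1+t^2)}$.
\begin{enumerate}
\item[(a)] We have $\|D_t\|\le\kappa$, and $\nu_W$ is the image of $\nu_{D_t}$
under the map $\kappa\cos(\zeta/2)\mapsto e^{i\zeta}$, $0\le\zeta\le2\pi$.
\item[(b)] Exchanging $\lambda_1$ and $\lambda_2$ does not change $\nu_W$.
\item[(c)] If $s,t<1$, then $\pm1\notin\sigma(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $J=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$,
$R_1=SJ$ and $R_2=JQ$. Multiplying out shows that $R_j=2f_jf_j^*-1$ and
$f_j^*f_j=1$, where
\[
 f_1=\frac1{\sqrt{1+s^2}}\begin{bmatrix}sU\\1\end{bmatrix},\qquad
 f_2=\frac1{\sqrt{2(1+t^2)}}\begin{bmatrix}-i(1+tv)\\1-tv\end{bmatrix}.
\]
So $W=R_1R_2$ is a product of two reflections. As $R_1WR_1=W^*$, the measure
$\nu_W$ is invariant under complex conjugation. For
$X=[f_1\ f_2]\in M_2(\calA)$, the elements
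\[
 XX^*-1=\tfrac12(R_1+R_2),\qquad
 X^*X-1=\frac1\kappa\begin{bmatrix}0&T\\T^*&0\end{bmatrix}
\]
have the same moments, and the square of the first is $\frac14(2+W+W^*)$. Thus
$\cos^2(\zeta/2)$ has the same distribution under $\nu_W$ as $E^2/\kappa^2$ has
under $\nu_{D_t}$. With the symmetries of the two measures, this gives (a).

(b) Exchanging $u$ with $-v$ and reversing all products defines a
trace-preserving $*$-antiautomorphism of $\calA$. It exchanges $s$ and $t$ in
$T=1+su-tv+st\,uv$. Since $\nu_{T^*T}=\nu_{TT^*}$, the claim follows from (a).

(c) Write $T=g+sh$ with $g=1-tv$ and $h=u(1+tv)$, and let $T_1=h-sg$. Then
$T^*T+T_1^*T_1=\kappa^2$. Because $\int_0^1\log|1\pm te(x)|\,dx=0$, unique
ergodicity shows that the weighted shift $hg^{-1}$ and its inverse have
spectral radius $1$. Hence $T=(1+shg^{-1})g$ and $T_1=(1-sgh^{-1})h$ are
invertible, and so $0,\kappa^2\notin\sigma(T^*T)$.
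\end{proof}

\begin{remark}\label{rem:boundary}
If $t=0$, then $\sigma(T^*T)$ is an interval, so no gap with $k\neq0$ is open.
Now let $t<s=1$. The spectrum of the weighted shift $hg^{-1}$ is invariant
under rotations, so it contains $-1$. Then $T$ is not invertible,
$-1\in\sigma(W)$, and by conjugation symmetry the gap with label $1/2$ is
closed.
\end{remark}

We record a standard fact about Jacobi matrices $H$ whose entries are
continuous functions sampled along the rotation, such as $D_t$ or $T^*T$:
\begin{equation}\label{eq:bounded}
 \parbox{0.8\textwidth}{If $E\in\sigma(H)$, then for some phase there is a
 solution of $H\psi=E\psi$ with $\max_n|\psi_n|=1$.}
\end{equation}
Indeed, $(H-E-i\eta)^{-1}$ is a symmetric matrix in the real gauge. By Schur's
test, its norm on $\ell^\infty$ is at least its norm $1/\eta$ on $\ell^2$. This
yields approximate solutions with $\|\psi\|_\infty=1$. Translate a point where
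the supremum is nearly attained to the origin, and take a limit of phases and
solutions as $\eta\downarrow0$.

\subsection{Cocycle dynamics}

Let $A$ be a holomorphic, $1$-periodic $2\times2$ matrix function on a
horizontal strip. Put $A_n(z)=A(z+(n-1)\Phi)\cdots A(z)$ and
\[
 M_n(y)=\max_{x\in\bbR}\|A_n(x+iy)\|,\qquad
 L_A(y)=\lim_{n\to\infty}\tfrac1n\log M_n(y)=\inf_{n\ge1}\tfrac1n\log M_n(y).
\]
The function $L_A$ is convex by the three lines theorem.

Suppose now that $\det A=1$. Then $L_A\ge0$, and by the uniform subadditive
ergodic theorem \cite{Furman}, $L_A(y)$ is the Lyapunov exponent of
$A(\cdot+iy)$. Set $A_{-n}(z)=A_n(z-n\Phi)^{-1}$. A \emph{bounded orbit} at $z$
is a unit vector $\xi$ with $\sup_{n\in\bbZ}\|A_n(z)\xi\|<\infty$. The cocycle
is uniformly hyperbolic on a horizontal line if and only if it has no bounded
orbit there \cite{DFLY}.

The following is a case of Avila's theorems on regularity and quantization
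\cite[Theorems 5 and 6]{Avila}, for which we give a direct proof. The idea that
a bounded solution forces small values along a whole piece of orbit comes from
Jitomirskaya's proof of localization \cite{Jit}.

\begin{lemma}\label{lem:cocycle}
Let $\det A=1$, and suppose that $L=L_A$ is positive and differentiable at
$y_0$. Then there is no bounded orbit on the line $\Im z=y_0$, and
$L'(y_0)\in2\pi\bbZ$.
\end{lemma}

\begin{proof}
We may take $y_0=0$. Let $\beta=L'(0)$ and $\epsilon=1/20$, and choose
$\eta>0$ with $L(\pm\eta)<L(0)\pm\beta\eta+\epsilon\eta$. The norm of
\[
 B_n(z)=e^{in\beta z}A_n(z)/M_n(0)
\]
is $1$-periodic and has maximum $1$ on $\bbR$. For large $n$ it is at most
$e^{n\epsilon\eta}$ on the lines $\Im z=\pm\eta$. By the three lines theorem,
$\|B_n(z)\|\le e^{n\epsilon|\Im z|}$ for $|\Im z|\le\eta$. Cauchy's estimate on
discs of radius $1/(n\epsilon)$ now gives
\begin{equation}\label{eq:cauchy}
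 \|B_n'(x)\|\le3n\epsilon\qquad(x\in\bbR,\ n\text{ large}).
\end{equation}

Suppose that $\xi$ is a bounded orbit at $x_0\in\bbR$. For
$P_1,P_2\in\mathrm{SL}(2,\bbC)$, Cramer's rule in an orthonormal basis
containing $\xi$ shows that
\[
 \|P_1P_2^{-1}\|\le\|P_1\xi\|\,\|P_2\|+\|P_1\|\,\|P_2\xi\| .
\]
Let $q$ be a large continued fraction denominator of $\Phi$, and let $n=3q$.
Uniformly for $q\le j<2q$,
\[
 \|A_n(x_0-j\Phi)\|=\|A_{n-j}(x_0)A_{-j}(x_0)^{-1}\|
 \le C\bigl(M_j(0)+M_{n-j}(0)\bigr)\le e^{2qL(0)+o(q)} .
\]
As $M_n(0)\ge e^{3qL(0)}$, we have $\|B_n\|=o(1)$ at these $q$ points. Modulo
$1$, every real number lies within $2/q$ of one of them. So \eqref{eq:cauchy}
gives $1\le o(1)+18\epsilon$, a contradiction.

The cocycle is therefore uniformly hyperbolic on $\bbR$, and hence on a thin
strip around $\bbR$. Its unstable direction is holomorphic there, being the
uniform limit of the forward images of a nearby holomorphic direction field. A
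smooth curve omits a point of the Riemann sphere, so on a thinner strip this
direction is spanned by a zero-free, holomorphic, periodic vector $\chi(z)$.
Write $A(z)\chi(z)=\mu(z)\chi(z+\Phi)$. Then
$L(y)=\int_0^1\log|\mu(x+iy)|\,dx$, and $L'(0)$ is $-2\pi$ times the winding
number of $\mu$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

The function $F=\inf_{\eta>0}\frac12\tau\log\bigl((D_t-E)^2+\eta\bigr)$ is
upper semicontinuous in $(t,E)$. On the open set where $G=(D_t-E)^{-1}$ exists,
it is smooth and satisfies
\begin{equation}\label{eq:deriv}
 \partial_EF=-\tau(G),\qquad \partial_E^2F=-\tau(G^2)<0,\qquad
 \partial_tF=\tau(D'G).
\end{equation}
On that set $N$ is locally constant, because the spectral projection varies
continuously in norm and nearby projections have equal trace.

The labels with $k=0$ are $0$ and $1/2$. By Lemma \ref{lem:reduce} they belong
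to the gaps containing $1$ and $-1$. So let $k\ne0$, and let $s,t_*$ be the
parameters of the given couplings. By Lemma \ref{lem:reduce}(b) we may assume
that $t_*\le s$, and then $t_*<1$. Proposition \ref{prop:floor} shows that
$F(t_*,\cdot)$ is finite, so $\nu_{D_{t_*}}$ has no atoms. By Lemma
\ref{lem:reduce}(a) it therefore suffices to find $E\notin\sigma(D_{t_*})$ with
$N(t_*,E)=\ell$.

Proposition \ref{prop:seed} provides $t_0\in(0,t_*)$ such that the set
\[
 \Omega=\{(t,E):t_0\le t\le t_*,\ E\notin\sigma(D_t),\ N(t,E)=\ell\}
\]
contains a point $(t_0,E_0)$. This set is open in $[t_0,t_*]\times\bbR$, and it
is bounded because $0<\ell<1$. By Proposition \ref{prop:floor},
$F(t_0,E_0)=\frac12\log s+2\epsilon$ with $\epsilon>0$.

Let $(t_1,E_1)$ be a limit point of a maximizing sequence for
$\Psi=F+\epsilon t$ on $\Omega$. Upper semicontinuity gives
$\Psi(t_1,E_1)\ge\sup_\Omega\Psi$, so
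$F(t_1,E_1)\ge\frac12\log s+\epsilon$. By Proposition \ref{prop:floor},
$E_1\notin\sigma(D_{t_1})$, and local constancy of $N$ puts $(t_1,E_1)$ in
$\Omega$. Thus $\Psi$ attains its maximum over $\Omega$ at this point, and
$\partial_EF=0$ there. Proposition \ref{prop:mono} gives
$\partial_t\Psi(t_1,E_1)\ge\epsilon>0$. At a maximum this is possible only if
$t_1=t_*$. \qed

\subsection{Proof of Proposition \ref{prop:seed}}

Replacing $E$ by $-E$ replaces $\ell$ by $1-\ell$, so we may assume $k\ge1$.
Constants below may depend on $\Phi$, $s$ and $\ell$. Represent $\calA$ by
$v\delta_n=\delta_{n-1}$ and $u\delta_n=e(x+n\Phi)\delta_n$. By \eqref{eq:T},
$H=T^*T$ is a Jacobi matrix whose entries are smooth in $(x,t)$ and satisfy
\[
 H_{nn}=w(x+n\Phi)+O(t^2),\qquad
 |H_{n,n+1}|=t\,|1-s^2e(2x+2n\Phi)|,
\]
where $w(x)=|1+se(x)|^2$. Put $x_*=-\ell$, so that $x_*+k\Phi\equiv-x_*$ and
$2x_*\notin\bbZ$. Since $\Phi$ is irrational, the following hold.
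\begin{enumerate}
\item[(i)] $w(x_*+n\Phi)=w(x_*)$ exactly for $n=0$ and $n=k$.
\item[(ii)] $w'(x_*+k\Phi)=-w'(x_*)\ne0$.
\item[(iii)] $1-s^2e(2x_*+2n\Phi)=1-s^2e((2n-k)\Phi)\ne0$ for all $n$, as $s<1$
or $k$ is odd.
\end{enumerate}

Let $H_\Lambda$ be the restriction of $H$ to $\Lambda=[-2k,3k]$, and let
$(x,z,t)$ be real and close to $(x_*,w(x_*),0)$. By (i), the block of
$H_\Lambda-z$ on $\Lambda\setminus\{0,k\}$ has a uniformly bounded inverse.
Eliminating this block leaves a smooth Schur complement
$\left[\begin{smallmatrix}d_0&b\\ \bar b&d_k\end{smallmatrix}\right]$ on
$\{0,k\}$. By Cramer's rule and (iii),
\[
 |b|=\frac{\prod_{n=0}^{k-1}|H_{n,n+1}|}{|\det(H_{[1,k-1]}-z)|}\ge ct^k,
\]
where an empty determinant is $1$. At $t=0$ we have $d_j=w(x+j\Phi)-z$. By (ii)
and the implicit function theorem, $d_0=d_k=0$ along a continuous curve
$(x_t,z_t,t)$ starting at $(x_*,w(x_*),0)$. Also by (ii), $d_0$ and $d_k$ are
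monotone in $x$ in opposite directions. Hence $d_0d_k\le0$ when $z=z_t$, and
the determinant of the Schur complement then has modulus at least $|b|^2$. It
follows that
\begin{equation}\label{eq:box}
 \|(H_\Lambda-z_t)^{-1}\|\le Ct^{-2k}
\end{equation}
for all small $t>0$ and all $x$ in a fixed neighborhood of $x_*$.

Suppose that $z_t\in\sigma(H)$ for arbitrarily small $t>0$. Take $x$ and $\psi$
from \eqref{eq:bounded}, translated so that $|\psi_0|=1$. The equation at site
$0$ gives $w(x)=z_t+O(t)$, so $x$ is within $o(1)$ of $x_*$ or of $x_*+k\Phi$
modulo $1$. In the second case we translate by $k$ sites. We may thus assume
that $x=x_*+o(1)$ and $\max(|\psi_0|,|\psi_k|)=1$. By (i) and the eigenvalue
equation,
\[
 |\psi_n|\le Ct\max(|\psi_{n-1}|,|\psi_{n+1}|),
 \qquad n\in[-4k,5k]\setminus\{0,k\}.
\]
Iterating this $2k$ times gives $|\psi_{-2k-1}|+|\psi_{3k+1}|\le Ct^{2k}$.
Therefore $\|(H_\Lambda-z_t)\psi|_\Lambda\|\le Ct^{2k+1}$, and \eqref{eq:box}
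yields $1\le Ct$, a contradiction.

Put $E_t=\sgn(\frac12-\ell)\sqrt{z_t}$. Since $\sigma(D_t^2)=\sigma(H)$, we
have $E_t\notin\sigma(D_t)$ for all small $t>0$, and so $N(t,E_t)$ is constant
there. As $t\to0$, the measure $\nu_{D_t}$ tends weakly to $\nu_{D_0}$. This
limit is the distribution of $\pm\sqrt{w(x)}$ with $x$ and the sign uniform,
and it has no atoms. The constant is therefore $N(0,E_0)=\ell$. \qed

\subsection{Proof of Proposition \ref{prop:mono}}

Write $D=D_t$, $\widetilde D=D_0-tD'$ and $G=(D-E)^{-1}$. By \eqref{eq:deriv},
the hypothesis says that $\tau(G)=0$. Then $\tau(DG)=1$ and
$2t\,\partial_tF=1-\tau(\widetilde DG)$. We have to show that
$\tau(\widetilde DG)\le1$.

We work in the completion of $M_2(\calA)$ for the inner product
$\langle X,Z\rangle=\tau(X^*Z)$. The elements $u^mv^n\otimes e_{ij}$, with
$e_{ij}$ the matrix units, form an orthogonal basis. Assign to them the
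\emph{degree}
\[
 p=(p_1,p_2)=(2m+i-j,\ 2n+i-j),
\]
and let $[X]_p$ be the part of $X$ of degree $p$. Degrees add under
multiplication, and $p_1\equiv p_2\pmod2$. By \eqref{eq:D}, $D_0$ has the
degrees $\pm(1,1)$ and $D'$ has the degrees $\pm(1,-1)$. Define bounded
self-adjoint operators by
\[
 \calL X=DX+XD,\qquad \Gamma X=\sum_p\sgn(p_1p_2)[X]_p,\qquad
 \Pi X=\sum_{p_1p_2=0}[X]_p .
\]
A step $(\pm1,\pm1)$ cannot lead from one open quadrant to another. Hence
\begin{equation}\label{eq:comm}
 \calL\Gamma-\Gamma\calL=\Pi\calL\Gamma-\Gamma\calL\Pi .
\end{equation}

We claim that
\begin{equation}\label{eq:origin}
 \Pi\calL\Gamma X=[\widetilde DX+X\widetilde D]_{(0,0)}
 \qquad\text{for }X=G\text{ and }X=G^2 .
\end{equation}
In degree $(0,0)$ this is immediate from the degrees of $D_0$ and $D'$. Let
$p=(0,p_2)$ with $p_2\ne0$. Then $|p_2|\ge2$, so
\[
 [\calL\Gamma X]_p=-\sgn(p_2)\,[KX+XK]_p,\qquad
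 K=\sum_{d\in\{\pm1\}^2}d_1[D]_d .
\]
On the chain of Section \ref{sec:jacobi}, an element of degree $d$ moves each
site by $d_1$. Thus $K$ is the subdiagonal part of $D$ minus its superdiagonal
part. In the real gauge $K$ is antisymmetric and $X$ is symmetric, so $KX+XK$
has zero diagonal. As this holds for every phase, all parts of $KX+XK$ with
$p_1=0$ vanish. For $p=(p_1,0)$, write $Y_t=(1+stu)+(su-t)v$, and represent
$\calA$ by $v\delta_n=\delta_{n+1}$ and $u\delta_n=e(x-n\Phi)\delta_n$. Then
$D$ is again a Jacobi matrix, an element of degree $d$ moves each site by
$d_2$, and the same argument applies. This proves \eqref{eq:origin}.

Moreover, $[X]_{(0,0)}=\tau(X)1$ for every continuous function $X$ of $D$. It
is enough to check this for powers of $D$, where it follows from
$\tau((Y_tY_t^*)^n)=\tau((Y_t^*Y_t)^n)$. So \eqref{eq:comm} and
\eqref{eq:origin} give
\[
 \langle G,(\calL\Gamma-\Gamma\calL)G^2\rangle
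 =2\tau(G)\,\tau(\widetilde DG^2)-2\tau(\widetilde DG)\,\tau(G^2)
 =-2\tau(\widetilde DG)\,\langle G,G\rangle .
\]
On the other hand, $\calL G=2EG+2$, $\calL G^2=2EG^2+2G$ and $\Gamma1=0$, so
\[
 \langle G,(\calL\Gamma-\Gamma\calL)G^2\rangle
 =\langle\calL G,\Gamma G^2\rangle-\langle\Gamma G,\calL G^2\rangle
 =-2\langle\Gamma G,G\rangle .
\]
Therefore
$\tau(\widetilde DG)=\langle\Gamma G,G\rangle/\langle G,G\rangle\le1$. \qed

\subsection{Proof of Proposition \ref{prop:floor}}

The squares of the entries \eqref{eq:hop} are sampled from the entire functions
\[
 r_0(z)=1+t^2-2t\cos2\pi z,\qquad r_1(z)=s^2(1+t^2+2t\cos2\pi z).
\]
Both are positive on $\bbR$, since $t<1$. Put
\[
 P=\begin{bmatrix}E&-r_1\\1&0\end{bmatrix}
   \begin{bmatrix}E&-r_0\\1&0\end{bmatrix}
  =\begin{bmatrix}E^2-r_1&-Er_0\\E&-r_0\end{bmatrix},\qquad
 A=\frac{P}{\sqrt{r_0r_1}} .
\]
Then $A$ is holomorphic near $\bbR$ and $\det A=1$. If $D_t\psi=E\psi$ in the
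real gauge, then $A(x+n\Phi)$ maps $(a_{2n}\psi_{2n+1},\psi_{2n})^\top$ to
$(a_{2n+2}\psi_{2n+3},\psi_{2n+2})^\top$. The mean of $\frac12\log|r_0r_1|$
equals $\log s$ on every horizontal line close to $\bbR$, so
\[
 L_A(y)=L_P(y)-\log s\qquad\text{for small }|y| .
\]
The Thouless formula \cite[Chapter 5]{Teschl} states that, at every energy, the
Lyapunov exponent per site is the logarithmic potential of the density of
states minus the mean of $\log a_j$. Here it reads
\[
 L_A(0)=2F(t,E)-\log s .
\]
Hence $F\ge\frac12\log s$. Off the spectrum $F$ is strictly concave in $E$ by
\eqref{eq:deriv}, so it cannot attain this lower bound there.

It remains to show that $L_A(0)>0$ implies $E\notin\sigma(D_t)$. The convex
function $L_P$ is even, because $P$ is real on $\bbR$. As in Herman's argument
\cite{Herman}, we let $y=\Im z\to+\infty$. Then, uniformly in $\Re z$,
\[
 e(z)P(z)\longrightarrow t\begin{bmatrix}-s^2&E\\0&1\end{bmatrix}.
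\]
The limit has spectral radius $t$, so the formula for $L_P$ as an infimum gives
\[
 \limsup_{y\to+\infty}\bigl(L_P(y)-2\pi y\bigr)\le\log t\le\log s<L_P(0).
\]
By convexity, the right derivative of $L_P$ at $0$ is less than $2\pi$. Thus
$L_A(y)>0$ and $0\le L_A'(y)<2\pi$ for almost every small $y>0$. Lemma
\ref{lem:cocycle} forces $L_A'(y)=0$ at these points, so the even convex
function $L_A$ is constant near $0$. We can now apply the lemma at $y_0=0$, and
find that there is no bounded orbit on $\bbR$. By \eqref{eq:bounded},
$E\notin\sigma(D_t)$. \qed

\end{document}
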